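\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Rot}{Rot}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Splitting numbers, covering links and twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
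The covering link theorem of Cha, Friedl and Powell bounds the splitting number from below by a slice genus. We prove a covering link bound which is not limited by genus. It applies to links which are sufficiently twisted along auxiliary circles, each enclosing any number of strands, and it is computed from linking numbers in the abelian cover of the complement of those circles. The proof uses singular instantons with small holonomy. As an application we determine the splitting numbers of a family of two-bridge links. The family contains links with arbitrarily large splitting number for which the slice genus of every cyclic covering knot gives a bound of at most three.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{splitting number} $\spl(L)$ of a link $L\subset S^3$ is the least number of crossing changes between distinct components which turn $L$ into the split union of its components \cite{BS}. Cha, Friedl and Powell \cite[Theorem 1.1]{CFP} proved the following. If $L$ has two unknotted components and $\spl(L)=2k+1$, then the lift of one component to the double cover branched over the other has slice genus at most~$k$.

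This comes from their general covering theorem \cite[Theorem 3.2]{CFP}. A crossing change which avoids the branch set lifts to crossing changes, and linking numbers can count these. One which involves the branch set lifts to a band, and is seen only through the genus. For a 2-component link all the crossing changes are of the second kind. We show that one can use covers associated with circles which are not part of the link, and through which the link is free to pass, provided that the link is twisted enough along them.

Let $L=A\cup K$ be an oriented link and let $C=C_1\cup\dots\cup C_r$ be an unlink disjoint from~$L$. For $\bN=(N_1,\dots,N_r)$, let $L(\bN)$ be the result of adding $N_e$ left-handed full twists to the strands which pass through~$C_e$. Call $C$ \emph{admissible} if $A$ lies in a ball disjoint from $C$ and $K$ is null-homotopic in $S^3\sm C$. Then $A$ and $K$ lift to closed curves $\tilde A$ and $\tilde K$ in the universal abelian cover of $S^3\sm C$. The linking numbers of the covering link form the polynomial
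\[
\lambda=\sum_{j\in\Z^r}\lk(t^j\tilde A,\tilde K)\,t^j\in\Z[t_1^{\pm1},\dots,t_r^{\pm1}].
\]
Changing the lifts multiplies $\lambda$ by a monomial, and $\lambda(1)=\lk(A,K)$.

\begin{theorem}\label{thm:main}
If $C$ is admissible, there is an integer $N_*$ such that
\[
\spl(L(\bN))\ \ge\ \max_{|\omega_1|=\dots=|\omega_r|=1}|\lambda(\omega_1,\dots,\omega_r)|
\]
whenever all $N_e\ge N_*$ or all $N_e\le -N_*$.
\end{theorem}

The components may be knotted, and any number of strands may pass through each~$C_e$. For $r=1$, the values $\omega=\pm1$ already give the sum of the absolute linking numbers between a lift of $A$ and the two lifts of $K$ in the 2-fold covering link. Moreover, suppose that $r=1$, that $\lk(A,C)=\lk(K,C)=0$, and that every $L(\bN)$ has unknotted components. Then $A\cup C$ is an unlink \cite{KMS,Ma}, so $C$ is automatically admissible.

The bound is sharp for the following two-bridge links, given in Conway's notation.

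\begin{theorem}\label{thm:twobridge}
For any integers $a_1,\dots,a_n$ there is an integer $b_*$ such that
\[
\spl\big(C(2a_1,b_1,2a_2,\dots,b_{n-1},2a_n)\big)=|a_1|+\dots+|a_n|
\]
whenever all $b_i\ge b_*$.
\end{theorem}

For example, when $a\ge2$ and $b$ is large and even, the link $C(2a,b,2-2a)$ has unknotted components, linking number $\pm1$ and splitting number $2a-1$. Its 2-fold covering knots have slice genus at most one, so \cite[Theorem 1.1]{CFP} gives at most $\spl\ge3$. Cyclic covers of higher degree do no better (Proposition~\ref{prop:genus}).

Since \cite{CFP}, lower bounds for the splitting number have been obtained from Blanchfield forms \cite{BFP}, multivariable signatures \cite{CCZ}, Heegaard Floer homology \cite{BG}, the slice genus of band sums \cite{Li} and slice-torus invariants \cite{CC}. Cimasoni, Conway and Zacharova \cite{CCZ} proved the formula of Theorem~\ref{thm:twobridge} when all the $a_i$ and $b_i$ are positive. The first two-bridge link that they could not treat is $C(4,3,1,3)=C(4,4,-4)$, in which the $a_i$ have opposite signs. Linking numbers in covers go back at least to \cite{KY,Ko}.

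The closest precedent for our method is the inequality of Daemi and Scaduto \cite{DS} between Chern--Simons invariants of traceless flat connections and positive double points. It builds on the work of Kronheimer and Mrowka \cite{KM93,KM11}. Other holonomy parameters are treated in \cite{Ec,Im,IPT}. We let the holonomy tend to zero as the twisting grows. In this limit Chern--Simons invariants become critical values of an explicit function of finitely many variables, and we follow one critical value along a sequence of knots. No Floer homology is needed: a compactness argument in the style of Fintushel--Stern \cite{FS} and Furuta \cite{Fu} suffices.

Theorem~\ref{thm:main} falls short of the most natural statement, in which the maximum would be replaced by the sum $\|\lambda\|_1$ of the absolute values of the coefficients. We do not prove that statement, although the two quantities agree in our applications. The constant $N_*$ is not explicit, so the theorem does not replace \cite{CFP} for an individual small link. The hypothesis that the twists have a common handedness cannot be dropped (Remark~\ref{rem:signs}).

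\subsection*{Organisation of the paper}
Section~\ref{sec:basic} passes from links to knots. Section~\ref{sec:inst} contains the gauge theory, and Section~\ref{sec:flat} describes the flat connections on twisted knots. Theorem~\ref{thm:main} is proved and illustrated in Section~\ref{sec:proof}. Two-bridge links are treated in Section~\ref{sec:twobridge}.

\section{Basic observations}\label{sec:basic}

Twisting is a Dehn surgery on $C$, so isotopies and crossing changes of $L$ in $S^3\sm C$ induce isotopies and crossing changes of~$L(\bN)$. Choose disjoint oriented discs $D_e$ bounded by the $C_e$, and a ball $B$ which contains $A$ and misses the discs. Let $F$ be the free group on the letters~$t_e$. An arc with endpoints in $B$ which crosses $D_{e_1},\dots,D_{e_k}$ in turn, with signs $\sigma_1,\dots,\sigma_k$, has \emph{word} $t_{e_k}^{\sigma_k}\cdots t_{e_1}^{\sigma_1}\in F$.

\begin{definition}
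A \emph{clasp presentation} of a knot $J\subset S^3\sm C$ consists of an unknot $U\subset B$ and disjoint arcs with endpoints on $U$, such that $J$ is obtained by pushing a thin finger of $U$ along each arc and clasping it with $U$ at the far end. The \emph{type} of a clasp is the pair $(\varepsilon,g)$, where $\varepsilon$ is the sign of its two crossings and $g$ is the word of its arc.
\end{definition}

Adding or removing a clasp is a single crossing change. Every null-homotopic knot has a clasp presentation. Indeed, each crossing change in a generic homotopy from $U$ is a finger move along an arc, and each new arc can be slid off the earlier fingers.

The next lemma uses a band sum to turn the link into a knot, as in \cite{Li}. Cabling will make the knotting of $K$ negligible.

\begin{lemma}\label{lem:knots}
Let $C$ be admissible and fix the lifts defining~$\lambda$. There are types $(\varepsilon_k,g_k)$ such that $\sum_k\varepsilon_kg_k$ abelianises to $\lambda$, an integer $q$, and knots $J_m\subset S^3\sm C$ for $m\ge1$, with the following properties.
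\begin{enumerate}
\item $J_m$ has a clasp presentation with $m$ clasps of type $(\varepsilon_k,g_k)$ for each $k$, with $q$ further clasps whose types do not depend on $m$, and with all remaining words trivial.
\item Suppose that a splitting sequence for $L(\bN)$ changes $p$ positive crossings. Then $J_m(\bN)$ is obtained from a slice knot by crossing changes, at most $mp+q$ of which turn a negative crossing into a positive one.
\end{enumerate}
\end{lemma}

\begin{proof}
A null-homotopy of $K$ presents it as a small unknot $U'\subset B$, split from $A$, with fingers. Say that $q$ fingers clasp $U'$, and that the others, of types $(\varepsilon_k,g_k)$, clasp~$A$. Then $\sum\varepsilon_kg_k$ abelianises to a monomial times~$\lambda$. Dragging $U'$ round a loop removes the monomial.

Inside a thin neighbourhood of $A$, replace $A$ by the $(m,1)$-cable $\hat A$ of $A\#-A$, where $-A$ is the concordance inverse. The knot $\hat A$ is slice, and each clasp with $A$ becomes $m$ parallel clasps with~$\hat A$. Define $J_m$ by joining $\hat A$ to $U'$ with an oriented band in~$B$. The band sum of $\hat A$ and $U'$ has a clasp presentation inside $B$, which gives~(1).

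Each crossing change between $A$ and $K(\bN)$ gives $m$ crossing changes of the same sign between $\hat A$ and $K(\bN)$. Once these two are split, $q$ more changes unknot $K(\bN)$. All the changes can be made away from the band. They turn $J_m(\bN)$ into a band sum of a split link with slice components, which is a slice knot. Reversing the sequence gives~(2).
\end{proof}

\section{Singular instantons}\label{sec:inst}

\subsection{Background}
Fix an odd prime $\nu$, and put $\alpha=1/(2\nu)$ and $h=2\pi/\nu$. Identify $SU(2)$ with the unit quaternions and $\mathfrak{su}(2)$ with $\R^3$, so that $[x,y]=2x\times y$. We use $SU(2)$ connections which are singular along a knot or surface, with limiting meridional holonomy conjugate to $\exp(2\pi\alpha\bi)$. Metrics are orbifold metrics whose cone order is a large multiple of~$\nu$. The energy of a connection $\cA$ on a 4-manifold is $\kappa(\cA)=\frac1{8\pi^2}\int\operatorname{tr}(F_\cA\wedge F_\cA)$. For an instanton, that is an anti-self-dual connection, the integrand is nonnegative.

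We need the following standard facts. See \cite{KM93,KM11} and \cite[Section 2]{Im}, and \cite[Chapters 3--5]{Do02} for cylindrical ends.
\begin{enumerate}
\item[(G1)] On a closed pair $(X,S)$, with $S$ connected of genus $g$, a connection with instanton and monopole numbers $k,l\in\Z$ has energy $k+2\alpha l-\alpha^2S\cdot S$. Its index is $8k+4l-3(1-b_1+b^+)-(2g-2)$.
\item[(G2)] Uhlenbeck compactness holds. The energy lost in a bubble is a positive number of the form $k+2\alpha l$, so it is at least $1/\nu$.
\item[(G3)] The abelian flat connection $\vartheta$ on $(S^3,J)$ is nondegenerate when $\Delta_J(e^{ih})\ne0$. This always holds here, because $\nu$ is prime. Consequently there is an $\eta>0$ such that the instantons on $[0,\infty)\times(S^3,J)$ with limit $\vartheta$ and energy less than $\eta$ decay exponentially, with uniform constants.
\end{enumerate}

The Chern--Simons functional is determined, up to a constant, by requiring that a path from $a$ to $a'$ has energy $\cs(a)-\cs(a')$. By (G1), the quantity
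\[
\CS(a)=\nu^2\big(\cs(a)-\cs(\vartheta)\big)\in\R/\nu\Z
\]
is gauge invariant. We write $\sigma_J$ for the Levine--Tristram signature, with $\sigma_J(-1)=-2$ for the positive trefoil.

\subsection{Twists and the Chern--Simons invariant}
A \emph{move of cost $0$} on a knot is a right-handed full twist along an unknot which has linking number $0$ with it. A \emph{move of cost $1$} is the same with linking number~$\pm2$. Changing a positive crossing is a move of cost $0$, and changing a negative crossing is a move of cost~$1$. The next theorem is a variant of the inequality of \cite{DS}.

\begin{theorem}\label{thm:chain}
Let $K_0$ be a slice knot, and for $j=1,\dots,n$ let $K_j$ be obtained from $K_{j-1}$ by a move of cost~$p_j$. Suppose that $P=\sum p_j<\nu$ and $\sigma_{K_n}(e^{ih})<0$. Then there are flat singular connections $a_j$ on $(S^3,K_j)$ and real numbers $x_j\equiv\CS(a_j)\pmod\nu$ such that
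\[
x_0\le0,\qquad x_j\le x_{j-1}+p_j,\qquad x_n>0 .
\]
In particular $|x_j|\le P$ for all~$j$.
\end{theorem}

\begin{proof}
Each move is effected by attaching a $(-1)$-framed 2-handle. Starting from a slice disc for $K_0$, we obtain a disc $\Sigma$ in $Z=D^4\#\,n\overline{\mathbb{CP}}{}^2$ with boundary~$K_n$. In the standard basis the coordinates of $[\Sigma]$ are $\pm2p_j$. Fix a metric on each $(S^3,K_j)$. Give $Z$ a cylindrical end, and a neck of integer length $T$ at each $(S^3,K_j)$. The last neck is the initial segment of the end.

Since $Z$ is simply connected and negative definite, reducible instantons correspond to classes $y\in H^2(Z;\Z)$, and have energy $-(y+\alpha[\Sigma])^2$. The reducible $\cA_0$ with $y=0$ has energy $\kappa=P/\nu^2<1/\nu$. The others have energy at least $(1-1/\nu)^2>1/\nu$. Let $\cM$ be the moduli space of instantons in the topological class of $\cA_0$, with limit $\vartheta$, framed at infinity. The circle $\operatorname{Stab}(\vartheta)/\pm1$ acts on $\cM$, fixes $\cA_0$, and acts freely elsewhere.

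The deformation operator at $\cA_0$ splits into a diagonal part, which is invertible because $b_1(Z)=b^+(Z)=0$, and a complex linear off-diagonal part. To find the index of the latter, close up $(Z,\Sigma)$ with $-(D^4,G)$, where $G$ is a pushed-in Seifert surface of genus $g$, carrying the flat abelian connection. On the closed pair $k=l=0$. By (G1) the total index is $-1-2g$. The diagonal part contributes $-1$, so the off-diagonal complex index is~$-g$. The exterior of $G$ has Euler characteristic $2g$ and twisted signature $\sigma=\sigma_{K_n}(e^{ih})$ \cite{Vi}. Hence $-(D^4,G)$ contributes $-g+\sigma/2$. By additivity, the complex index on $(Z,\Sigma)$ is $\mu=-\sigma/2\ge1$.

\begin{claim}
The space $\cM$ is not compact.
\end{claim}

Suppose that it is. It is the zero set of an equivariant Fredholm section, which is then proper on a closed neighbourhood of~$\cM$. Near $\cA_0$ the Kuranishi model is an equivariant map $\mathbb C^{\mu+i}\to\mathbb C^i$ for some~$i$. As in \cite{Do83}, add a small surjective linear map there, cut off away from~$\cA_0$. Then make small equivariant perturbations of finite rank supported in the free locus. The zero set becomes a closed $2\mu$-manifold with a circle action which is free except at one fixed point. Removing a ball about that point and taking the quotient, we find that $\mathbb{CP}^{\mu-1}$ bounds a compact manifold over which the Hopf bundle extends. This is impossible, since $c_1^{\mu-1}[\mathbb{CP}^{\mu-1}]$ is odd. The claim follows.

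No bubbling occurs in $\cM$, by (G2). So if every element of $\cM$ had energy less than $\eta$ beyond the last neck, (G3) would make $\cM$ compact. Hence for each $T$ there is an instanton $\cA_T$ with energy at least $\eta$ beyond the last neck. Here $\eta$ does not depend on~$T$.

In each neck choose a unit segment on which $\cA_T$ has energy at most $\kappa/T$. Along a subsequence $T\to\infty$, the restrictions to the middle slices of these segments converge, up to gauge, to flat connections~$a_j$. We may also assume that the energy of $\cA_T$ on the compact region bounded by the $j$th slice converges to a number~$\kappa_j$. Then
\[
0\le\kappa_0\le\dots\le\kappa_n\le\kappa-\eta .
\]
Extend the connection on the $j$th region by a path to $\vartheta$, and close up as above. By (G1),
\[
\kappa_j+\cs(a_j)-\cs(\vartheta)\equiv(p_1+\dots+p_j)/\nu^2\pmod{1/\nu}.
\]
The numbers $x_j=p_1+\dots+p_j-\nu^2\kappa_j$ have the required properties.
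\end{proof}

\section{Flat connections on twisted knots}\label{sec:flat}

Let $\Rot(x)$ be the rotation through the angle $|x|$ about $x\in\R^3$, and fix a unit vector~$v$. For a tuple $H=(H_e)$ of vectors in $\R^3$, define $\rho_H\colon F\to SO(3)$ by $t_e\mapsto\Rot(H_e)$. Given a clasp presentation of $J$ with types $(\varepsilon_k,g_k)$, put
\[
E_J(H)=\frac12\sum_k\varepsilon_k\big(1-v\cdot\rho_H(g_k)v\big).
\]
We write $J(N)$ for the knot with the same number $N\ge1$ of twists along every circle.

\begin{proposition}\label{prop:flat}
Put $\Phi(H)=E_J(H)-|H|^2/(4Nh^2)$. If $h$ is small enough, then for every flat singular connection $a$ on $(S^3,J(N))$ there is a tuple $H$ with the following properties.
\begin{enumerate}
\item $|\nabla\Phi(H)|=O(h\min\{1,|H|\})$, and $a$ is abelian if $H=0$.
\item $\CS(a)\equiv\Phi(H)+O(h)\pmod\nu$.
\end{enumerate}
The bound on $h$ and the implied constants depend only on the clasp presentation, and not on~$N$.
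\end{proposition}

Thicken each $D_e$ to a box $D_e\times[0,1]$ in which the twisting takes place. Choose a diagram in which the fingers enter each box side by side and nothing passes over or under a box. Outside the boxes the diagram is independent of~$N$.

\subsection{The critical point equation}

\begin{proof}[Proof of Proposition~\ref{prop:flat}(1)]
The Wirtinger meridian of an arc has holonomy $\exp(-2\pi\alpha u)$ for a unit vector $u$, which we call the \emph{axis} of the arc. Passing under an arc with axis $u_0$, at a crossing of sign $\varepsilon$, applies $\Rot(-\varepsilon hu_0)$ to the axis. The holonomy round the boundary of the bottom of the $e$th box is $\exp(-2\pi c_e)$ with $c_e=O(h)$. A full twist conjugates all the meridians in the box by this boundary loop. So the axes at the top are obtained from those at the bottom by $\Rot(H_e)$, where $H_e=4\pi Nc_e$. This defines~$H$.

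Conjugate so that some arc of $U$ has axis~$v$. Let $d\le2$ be the diameter of the set of axes outside the boxes. Each undercrossing changes an axis by at most~$hd$.

At a point of a finger of type $(\varepsilon,g)$, let $u$ and $u'$ be the axes of the outgoing and returning strands, and put $f=(u-u')/h$. At the tip $f=O(d)$. Along the finger $f$ is rotated by $\Rot(\pm H_e)$ at each box, and changes by $O(h|f|)$ at each passage under a strand and at each half twist. Hence $f=O(d)$ everywhere. It follows that all arcs of $U$ have axis $v+O(hd)$. Likewise the axes at a point of a finger are $\rho_H(g')v+O(hd)$, where $g'$ is the word read so far. Thus $d=O(|H|)+O(hd)$, and so $d=O(\min\{1,|H|\})$. If $H=0$ then all axes agree, and $a$ is abelian.

At the tip the Wirtinger relation now gives $f=\varepsilon\,v\times\rho_H(g)v+O(hd)$. So at a point from which the remaining word is $g''$, we have
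\[
f=\varepsilon\,\rho_H(g'')^{-1}\big(v\times\rho_H(g)v\big)+O(hd).
\]
Multiplying the meridians at the bottom of the $e$th box gives
\[
4\pi c_e=h^2\sum\pm f+O(h^3d).
\]
The sum is over the passages of fingers through the box, with the sign $+$ for upward passages.

Now replace $\rho_H(t_e)$ by $\rho_H(t_e)\Rot(s\zeta)$. The derivative of $E_J$ at $s=0$ has the form $\zeta\cdot w_e$. By the product rule each passage contributes $\pm\frac12\varepsilon\,\rho_H(g'')^{-1}(v\times\rho_H(g)v)$ to $w_e$, where $g''$ is read from the bottom of the box. Therefore
\[
w_e-\frac{H_e}{2Nh^2}=O(hd).
\]
The gradient of $E_J$ with respect to $H_e$ is the image of $w_e$ under the transpose of the left-trivialised differential of $\Rot$ at~$H_e$. That map has norm at most one and fixes~$H_e$. Hence $\nabla\Phi(H)=O(hd)$.
\end{proof}

\subsection{The Chern--Simons invariant}
We use a boundary formula of the kind introduced by Kirk and Klassen \cite{KK}. Let $X$ be a knot exterior, with meridional and longitudinal coordinates $\phi$ and~$s$. Put $Q(a)=a\cdot da+\frac13a\cdot[a,a]$, with wedge products understood. If $a$ is flat then $Q(a)=-\frac16a\cdot[a,a]$. Suppose that $a$ is flat and equals $\alpha u(s)\,d\phi+b(s)\,ds$ near the knot, with $|u|=1$. Choose a loop $y(s)$ in $SU(2)$ with $u=y\bi y^{-1}$. Then, up to a constant independent of $a$,
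\begin{equation}\label{eq:cs}
\cs(a)\equiv\frac1{4\pi^2}\int_XQ(a)-\frac\alpha{2\pi}\oint\big(u\cdot b+2\,\bi\cdot y^{-1}y'\big)\,ds\pmod{1/\nu}.
\end{equation}
For connections with $y=1$, this is Stokes' theorem applied to a linear path between two of them. In general, apply a gauge transformation extending~$y$. It replaces $u\cdot b$ by $u\cdot b+\bi\cdot y^{-1}y'$, and it changes the first term by $-\frac\alpha{2\pi}\oint\bi\cdot y^{-1}y'\,ds$ plus an integer.

\begin{proof}[Proof of Proposition~\ref{prop:flat}(2)]
Let $X'$ be the part of the exterior of $J(N)$ outside the boxes. It does not depend on $N$, and $\pi_1(X')$ is generated by meridians, whose holonomy is $1+O(h)$. Cover $X'$ by finitely many contractible sets. Transport a unit vector from the base point to each of them, average with a partition of unity, and normalise. This gives a trivialisation in which $a=O(h)$ with all derivatives.

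Identify $D_e$ with the unit disc, with the strands at points $z_k$ in $|z|<\frac12$. After a gauge transformation $1+O(h)$, the restriction $a^0$ of $a$ to the bottom of the box equals $c\,d(\arg z)$ on $|z|\ge\frac12$, and equals $\alpha u_k\,d\phi$ near~$z_k$. Here $c$ is conjugate to $c_e$ by an element $1+O(h)$. Let $\sigma_k=\pm1$ according as the $k$th strand goes up or down.

\smallskip\noindent\emph{The boxes.}
Let $\chi(|z|)$ equal $1$ for $|z|\le\frac12$ and $0$ near $|z|=1$. The map $\psi(z,t)=e^{2\pi iNt\chi}z$ sends the twisted strands to the points~$z_k$. On the box we represent $a$ by the transform of $\psi^*a^0$ under the gauge transformation $\gamma=\exp(t\chi\xi)$, where $\xi=-2\pi Nc$. This form equals $c\,d(\arg z)$ for $|z|\ge\frac12$, and $\gamma^{-1}(\psi^*a^0)\gamma+\xi\,dt$ for $|z|\le\frac12$. On the top of the box it equals $Ra^0$, where $R=\Rot(4\pi Nc)$. In particular it is $O(h)$ on the whole boundary of the box. So there the two trivialisations differ by $1+O(h)$, and we adjust the outer one to make them agree. A last adjustment of this size puts $a$ in the form $\alpha u(s)\,d\phi+b(s)\,ds$ along the rest of the knot.

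In the box $Q(a)$ vanishes for $|z|\ge\frac12$, and equals $dt\wedge\xi\cdot\psi^*da^0$ for $|z|\le\frac12$. By Stokes' theorem the box contributes
\[
-N\,c\cdot\Big(c-\alpha\sum\sigma_ku_k\Big)
\]
to the first term of~\eqref{eq:cs}. Along the $k$th strand take $y(t)=\exp(-t\xi)y(0)$. Then $u\cdot b+2\,\bi\cdot y^{-1}y'=-u_k\cdot\xi$, so the box contributes $-\alpha N\,c\cdot\sum\sigma_ku_k$ to the second term. The total is exactly $-N|c_e|^2$.

\smallskip\noindent\emph{Outside the boxes.}
We have $\int_{X'}Q(a)=O(h^3)$. Cut the fingers at the boxes, and close up each pair of ends by a short arc, using the same arc on the top and on the bottom. This gives loops~$\Gamma_i$. One contains the arcs of $U$, some are tips of fingers, and the rest bound thin ribbons. The only nonzero linking numbers are those of the tips with the first loop, and these are the signs~$\varepsilon_k$.

Assign the vector $v_0=v$ and a frame $y_0$, with $y_0\bi y_0^{-1}=v$, to the first loop. Propagate them along the fingers by $R^{\pm1}$ and $\exp(\mp\xi)$, to obtain $v_i$ and $y_i$ on each~$\Gamma_i$. Then $u(s)=v_i+O(h)$ on $\Gamma_i$, and the $k$th tip carries the vector $\rho_H(g_k)v+O(h)$. Let $y(s)$ be $y_i$ multiplied on the left by the shortest rotation from $v_i$ to~$u(s)$. This matches the choice made in the boxes. The axis of that rotation is perpendicular to $v_i$, so $\bi\cdot y^{-1}y'=O(h^2)$.

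Let $\Gamma_i'$ be the push-off of $\Gamma_i$ to $\partial X'$ along $\phi=0$. The integral of $u\cdot b$ outside the boxes is $\sum_iv_i\cdot\int_{\Gamma_i'}a+O(h^2)$. Here the contributions of the closing arcs cancel in pairs, because both $a$ and $v_i$ are rotated by $R$ between bottom and top. Since $da=O(h^2)$ and meridians generate $H_1(X')$,
\[
\int_{\Gamma_i'}a=2\pi\alpha\sum_j\lk(\Gamma_i',\Gamma_j)\,v_j+O(h^2).
\]
The terms with $j=i$ contribute a constant. Altogether
\[
\cs(a)\equiv\mathrm{const}-2\alpha^2\sum_k\varepsilon_k\,v\cdot\rho_H(g_k)v-N\sum_e|c_e|^2+O(h^3).
\]
Subtract the same formula for $\vartheta$, where $H=0$, and multiply by~$\nu^2$. Since $2\alpha^2\nu^2=\frac12$ and $\nu^2N|c_e|^2=|H_e|^2/(4Nh^2)$, the result follows.
\end{proof}

\section{The covering link bound}\label{sec:proof}

Add to $C$ a small circle $C_0$, whose disc $D_0$ misses everything constructed so far. Twisting along it does not affect $L$ or the knots~$J_m$. From now on $F$ has generators $t_0,\dots,t_r$ and $H=(H_0,\dots,H_r)$.

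\subsection{Following a critical value}
The argument of this subsection is modelled on the use of spectral invariants in symplectic topology \cite{Vit}. Let $\cE$ be the real span of the functions $1-v\cdot\rho_H(g)v$, for $g\in F$. Fix $\delta>0$, and put
\[
E_0=\pi\delta\big(1-v\cdot\rho_H(t_0)v\big),\qquad\Phi_0=E_0-\delta|H|^2 .
\]
If $H_e=\varphi n$ with $|n|=1$ and $z=n\cdot v$, then
\begin{equation}\label{eq:polar}
1-v\cdot\rho_H(t_e)v=(1-z^2)(1-\cos\varphi).
\end{equation}
For $\theta=(\theta_1,\dots,\theta_r)\in(-\pi,\pi)^r$, put $\theta_0=\pi/2$ and define the circle
\[
O_\theta=\{(\theta_0n,\theta_1n,\dots,\theta_rn): |n|=1,\ n\perp v\}.
\]
Every function in $\cE$ is constant on~$O_\theta$. By \eqref{eq:polar}, a nonzero critical point of $\Phi_0$ has $H_1=\dots=H_r=0$, $z=0$ and $\pi\sin\varphi=2\varphi$. So the critical set of $\Phi_0$ consists of the origin, which is nondegenerate, and the circle~$O_0$.

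Say that a function \emph{peaks on} $O_\theta$ if it attains its maximum exactly on $O_\theta$, with negative definite Hessian in the normal directions. The function $\Phi_0$ peaks on $O_0$, and its maximum is positive.

\begin{lemma}\label{lem:path}
Let $E\in\cE$, $\theta\in(-\pi,\pi)^r$ and $\epsilon>0$. There is a path $E_s\in\cE$, for $s\in[0,3]$, which starts at $E_0$, involves finitely many words with Lipschitz coefficients, is linear on $[2,3]$, ends at $E_3=E$, and has the following property. Put $\Phi_s=E_s-\delta|H|^2$. Suppose that $x\colon[0,3]\to\R$ satisfies:
\begin{enumerate}
\item $x(s)$ is a critical value of $\Phi_s$ for every $s$;
\item $x(0)=\max\Phi_0$;
\item $x(s)+\Lambda s$ is nondecreasing for some constant~$\Lambda$.
\end{enumerate}
Then $x(3)\ge\Phi_3(O_\theta)-\epsilon$.
\end{lemma}

\begin{proof}
Abbreviate $\rho_H(t_e)$ to $R_e$. Define
\begin{align*}
\Psi_\theta&=\delta\sum_{e=0}^r\Big(\frac{2\theta_e}{\sin\theta_e}(1-v\cdot R_ev)-|H_e|^2\Big),\\
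\Pi_\theta&=|v+R_0^2v|^2+\sum_{e=1}^r\big|R_ev-\cos\theta_e\,v-\sin\theta_e\,R_0v\big|^2\\
&\qquad+\sum_{e=1}^r\big|R_eR_0v+\sin\theta_e\,v-\cos\theta_e\,R_0v\big|^2 ,
\end{align*}
where $0/\sin0$ means~$1$. Expanding the squares shows that $\Pi_\theta-\Pi_\theta(0)\in\cE$.

The function $\sin\varphi/\varphi$ decreases on $[0,\pi]$. So by \eqref{eq:polar}, $\Psi_\theta$ is maximal exactly when $|H_e|=|\theta_e|$ and $H_e\perp v$ for all~$e$. The first term of $\Pi_\theta$ vanishes exactly when $R_0=\Rot(\frac\pi2n)$ for a unit vector $n\perp v$. The other terms then vanish exactly when $R_e=\Rot(\theta_en)$ for all~$e$.

Along $O_\theta$ the Hessian of $\Pi_\theta$ is positive definite in the normal directions. Indeed, $H\mapsto(R_e)$ and $R_0\mapsto R_0^2$ are local diffeomorphisms there, $R\mapsto Rv$ is a submersion onto the sphere, and $R_e\mapsto(R_ev,R_eR_0v)$ is an immersion. Thus for every $M>0$ the function
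\[
\Theta_\theta=\Psi_\theta-M\big(\Pi_\theta-\Pi_\theta(0)\big)
\]
peaks on~$O_\theta$.

Let $\Phi_s$ go linearly from $\Phi_0$ to $\Theta_0$ on $[0,1]$, equal $\Theta_{(s-1)\theta}$ on $[1,2]$, and go linearly from $\Theta_\theta$ to $E-\delta|H|^2$ on $[2,3]$. The critical points of all these functions lie in one compact set.

For $s\le2$ the function $\Phi_s$ peaks on a circle which varies continuously with~$s$. By compactness, its other critical values stay a fixed distance below its maximum. By (3), $x(s)-\max\Phi_s$ can decrease only at a bounded rate. It therefore remains zero, and $x(2)=\Theta_\theta(O_\theta)$.

On $[2,3]$ put $G=\Phi_3-\Phi_2$. By (3), $x$ is differentiable almost everywhere. Let $s$ be a point of differentiability and let $s_i\downarrow s$. Choose critical points $H^i$ of $\Phi_{s_i}$ with value~$x(s_i)$. After passing to a subsequence they converge to a critical point $H$ of $\Phi_s$ with value~$x(s)$. As $\Phi_s$ is real analytic, the \L ojasiewicz inequality \cite{Lo} gives an exponent $\beta<1$ such that
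\[
|\Phi_s(H^i)-\Phi_s(H)|^\beta=O(|\nabla\Phi_s(H^i)|)=O(s_i-s).
\]
Hence $x(s_i)-x(s)=(s_i-s)G(H^i)+o(s_i-s)$, and so $x'(s)\ge\min G$. A nondecreasing function increases by at least the integral of its derivative. Therefore
\[
x(3)\ \ge\ x(2)+\min G\ =\ \Psi_\theta(O_\theta)+\min\big(\Phi_3-\Psi_\theta+M\Pi_\theta\big).
\]
Both $\Phi_3-\Psi_\theta$ and $\Pi_\theta$ are continuous functions of $(R_e)$ in the compact space $SO(3)^{r+1}$, and the first is constant on the zero set of the second. So the right hand side tends to $\Phi_3(O_\theta)$ as $M\to\infty$. Take $M$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By taking mirror images it suffices to treat positive~$N_e$. Suppose that $\spl(L(\bN))$ equals a fixed number $S$ for vectors $\bN$ with arbitrarily large minimum. We must show that $S\ge|\lambda(\omega)|$ for all~$\omega$. A minimal splitting sequence for any of these links changes $p=\frac12(S+\lambda(1))$ positive crossings.

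Take $(\varepsilon_k,g_k)$, $q$ and $J_m$ from Lemma~\ref{lem:knots}. Fix $\delta$, $\epsilon$ and $\theta$, and apply Lemma~\ref{lem:path} to $E=\frac12\sum_k\varepsilon_k(1-v\cdot\rho_H(g_k)v)$. The resulting path has the form
\[
E_s=\max\{0,s-2\}\,E+\frac12\sum_ge_g(s)\big(1-v\cdot\rho_H(g)v\big).
\]
The functions $e_g$ are Lipschitz and vanish at $s=3$. At $s=0$ the only nonzero one is $e_{t_0}(0)=2\pi\delta$.

\smallskip\noindent\emph{A sequence of knots.}
Fix a large $m$ and put $\ell=\lfloor2\pi\delta m\rfloor$. Push a tongue of $U$ through $D_0$, lay it alongside $U$ with the opposite orientation, and put $\ell$ positive clasps in a row between the two strands. Retracting the tongue gives a clasp presentation of a knot $J'$ with $\ell$ clasps of type $(+1,t_0)$. The knot $J'(N)$ is the double twist knot with Seifert matrix $\left(\begin{smallmatrix}-\ell&1\\0&-N\end{smallmatrix}\right)$. Hence
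\begin{equation}\label{eq:sig}
\sigma_{J'(N)}(e^{ih})=-2\quad\text{if}\quad\ell N|1-e^{ih}|^2>1 .
\end{equation}

On the unknot $U$ of the presentation of $J_m$, choose a long list of auxiliary arcs of each type $(\pm1,g)$ occurring in the path. Take them disjoint from each other and from the arcs of~$J_m$. Let the list of type $(+1,t_0)$ begin with the arcs of~$J'$. For $s\in\frac1m\Z\cap[0,3]$, let $J_{m,s}$ be the knot with the following clasps:
\begin{itemize}
\item for each $g$, the first $\lfloor m|e_g(s)|\rfloor$ auxiliary clasps of type $(\operatorname{sign}e_g(s),g)$;
\item for each $k$, the first $m\max\{0,s-2\}$ of the $m$ clasps of $J_m$ of type $(\varepsilon_k,g_k)$;
\item the $q$ further clasps of $J_m$, and its remaining clasps with trivial word.
\end{itemize}
Then $J_{m,3}=J_m$ and $E_{J_{m,s}}=mE_s+O(1)$ in the $C^2$ norm. Consecutive knots $J_{m,s}$ differ by at most $\Lambda$ crossing changes, where $\Lambda$ is independent of~$m$. From $J_{m,0}$ we reach $J'$ by removing clasps one at a time. Every knot $J$ met in this last stage has $E_J=mE_0+O(1)$.

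Given an odd prime $\nu$, put $N=\lfloor1/(4\delta mh^2)\rfloor$, and choose one of our vectors $\bN$ with all entries at least~$N$. We obtain a sequence of moves
\[
\text{slice knot}\rightsquigarrow J_m(\bN)\rightsquigarrow J_{m,3}(N)\rightsquigarrow\dots\rightsquigarrow J_{m,0}(N)\rightsquigarrow J'(N).
\]
The first stage costs at most $mp+q$, by Lemma~\ref{lem:knots}. The second stage removes left-handed twists along circles of linking number zero, and costs nothing. The total cost is bounded in terms of $m$ alone, and the finitely many clasp presentations involved do not depend on~$\nu$.

Choose $\nu=\nu(m)$ so large that $mh\to0$ as $m\to\infty$, that $\nu$ exceeds twice the total cost, and that $h$ times each constant in Proposition~\ref{prop:flat} is at most one. Then $\ell Nh^2\to\pi/2$. So by \eqref{eq:sig}, Theorem~\ref{thm:chain} applies when $m$ is large. It attaches a flat connection and a real number $x$ to each knot in the sequence. From $J_{m,3}(N)$ onwards, Proposition~\ref{prop:flat} also attaches a tuple~$H$.

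\smallskip\noindent\emph{The limit $m\to\infty$.}
By Proposition~\ref{prop:flat}(1), $|H|\le2Nh^2(\sup|\nabla E_J|+1)$, which is bounded independently of~$m$. So $\Phi(H)=O(m)$. Since $|x|<\nu/2$, the congruence in Proposition~\ref{prop:flat}(2) gives $|x-\Phi(H)|\le1$. This has the following consequence. Along any sequence of these knots with $m\to\infty$ and $E_J/m\to E_s$, every limit point of $H$ is a critical point of $\Phi_s$, and $x/m$ tends to the corresponding critical value.

At $J'(N)$ we have $0<x<\nu$. So the connection is not abelian, and $H\ne0$. Also $|\nabla\Phi(H)|/m\le|H|/m$. The functions $\Phi/m$ have a critical point at the origin and converge to $\Phi_0$ in $C^2$ on compact sets. As the origin is nondegenerate for $\Phi_0$, the tuples $H$ stay away from it. Thus $x/m\to\max\Phi_0$ at~$J'(N)$.

Now go backwards from $J'(N)$ to $J_{m,0}(N)$. At each step $x/m$ decreases by at most $1/m$, and it is always close to one of the two critical values of~$\Phi_0$. Hence $x/m\to\max\Phi_0$ at $J_{m,0}(N)$ as well.

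Let $x_m(s)$ be the value of $x/m$ at $J_{m,\lfloor ms\rfloor/m}(N)$. The functions $x_m(s)+\Lambda\lfloor ms\rfloor/m$ are nondecreasing and uniformly bounded. By Helly's selection theorem a subsequence of the $x_m$ converges pointwise. Its limit $x(s)$ satisfies conditions (1)--(3) of Lemma~\ref{lem:path}. On the other hand $x_m(3)\le(mp+q)/m$. Therefore
\[
p\ \ge\ x(3)\ \ge\ E(O_\theta)-\delta\sum_{e=0}^r\theta_e^2-\epsilon .
\]
Let $\delta$ and $\epsilon$ tend to zero, and put $\omega_e=e^{i\theta_e}$. Then
\[
p\ \ge\ E(O_\theta)=\tfrac12\big(\lambda(1)-\operatorname{Re}\lambda(\omega)\big),
\]
that is, $S\ge-\operatorname{Re}\lambda(\omega)$. The lifts were arbitrary, so the same holds with $t_1^j\lambda$ in place of $\lambda$, for every~$j$. If $\omega_1$ is not a root of unity then its powers are dense in the circle, and $S\ge|\lambda(\omega)|$. Continuity gives this for all~$\omega$. \qed

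\subsection{An example of the technique}
Start with a 3-component unlink $A\cup K\cup C_1$. For each $j$, add $|n_j|$ clasps from $K$ to $A$ of type $(\operatorname{sign}n_j,t_1^j)$, along any arcs. Then $\lambda=\sum n_jt_1^j$, and every $L(\bN)$ has unknotted components. Removing the clasps shows that $\spl(L(\bN))\le\sum|n_j|$. If $(-1)^jn_j\ge0$ for all $j$, then Theorem~\ref{thm:main} with $\omega=-1$ gives equality for large~$|N_1|$. For instance $\lambda=(1-t_1)^k$, with $k\ge1$, gives links with linking number zero and splitting number exactly~$2^k$.

\section{Two-bridge links}\label{sec:twobridge}

\subsection{Twisted bands}

\begin{corollary}\label{cor:bands}
Let $A\cup K_1\cup\dots\cup K_n$ be any link. Join $K_1,\dots,K_n$ into a knot by $n-1$ bands which miss~$A$. If sufficiently many half twists, all of one handedness, are added to each band, then the resulting 2-component link has splitting number at least $\sum_i|\lk(A,K_i)|$.
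\end{corollary}

\begin{proof}
Treat each pattern of parities of the half twists separately, so that only full twists are added. The bands form a tree, so we can orient the $K_i$ compatibly with them. Let $C_e$ be a small circle round the $e$th band. Then $C$ is admissible and $\lambda=\sum_i\lk(A,K_i)\,t^{j_i}$, where $t^{j_i}$ records the bands on the path in the tree from $K_1$ to~$K_i$. A suitable choice of $\omega_e=\pm1$ makes all the nonzero terms of $\lambda(\omega)$ have the same sign. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twobridge}]
The link is the plat closure of the 4-braid
\[
\sigma_2^{2a_1}\sigma_1^{-b_1}\sigma_2^{2a_2}\cdots\sigma_1^{-b_{n-1}}\sigma_2^{2a_n}.
\]
Let $K$ be the component containing the first two strands, and let $A$ be the other. The syllables $\sigma_1^{-b_i}$ are twisted bands of~$K$. Cutting them leaves circles $K_1,\dots,K_n$ with $|\lk(A,K_i)|=|a_i|$, so Corollary~\ref{cor:bands} gives the lower bound. Changing $|a_i|$ crossings in each syllable $\sigma_2^{2a_i}$ produces the unlink.
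\end{proof}

\begin{remark}\label{rem:signs}
The link $C(2a,b,2,-b,-2a)$ has splitting number one for all $a$ and~$b$. Indeed, its linking number is odd, and changing one middle crossing trivialises the braid. So Theorem~\ref{thm:main} fails if twists of both handednesses are allowed.
\end{remark}

\subsection{Comparison with the genus bound}
Let $L$ have two unknotted components and linking number $\pm1$. In the $n$-fold cover branched over one component, a crossing change lifts to $n-1$ bands. So the argument of \cite{CFP} shows that if $\spl(L)=2k+1$, then the $n$-fold covering knot has slice genus at most $(n-1)k$. For the following links none of these inequalities can rule out $k=1$, although $k=a-1$ when $b$ is large.

\begin{proposition}\label{prop:genus}
Let $a\ge2$ and let $b$ be even. For every $n\ge2$, each $n$-fold covering knot of $C(2a,b,2-2a)$ has slice genus at most $n-1$.
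\end{proposition}

\begin{proof}
The components of a two-bridge link can be interchanged, so we may branch over~$A$. Cutting the band of $K$ leaves the connected sum, along $A$, of the torus links $T(2,2a)$ and $T(2,2-2a)$. Up to a mirror image, $K_1\cup K_2$ therefore lifts to the split union of $T(n,a)$ and $T(n,1-a)$. The band lifts to $n$ bands, each crossing the splitting sphere once. Cutting $n-1$ of them turns the covering knot into $T(n,a)\#T(n,1-a)$. A further $n-1$ oriented band moves turn the second summand into $T(n,-a)$. The result is the connected sum of a link with its reversed mirror image, which bounds an oriented surface of Euler characteristic one in $D^4$ with no closed components. So the covering knot bounds a connected surface of Euler characteristic $1-2(n-1)$.
\end{proof}

\begin{thebibliography}{KMS92}
\bibitem[BS15]{BS} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015).
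\bibitem[BFP14]{BFP} M. Borodzik, S. Friedl and M. Powell, \emph{Blanchfield forms and Gordian distance}, arXiv:1409.8421.
\bibitem[BG16]{BG} M. Borodzik and E. Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, arXiv:1601.07507.
\bibitem[CC18]{CC} A. Cavallo and C. Collari, \emph{Slice-torus concordance invariants and Whitehead doubles of links}, arXiv:1806.10358.
\bibitem[CFP13]{CFP} J. C. Cha, S. Friedl and M. Powell, \emph{Splitting numbers of links}, arXiv:1308.5638.
\bibitem[CCZ16]{CCZ} D. Cimasoni, A. Conway and K. Zacharova, \emph{Splitting numbers and signatures}, arXiv:1601.07871.
\bibitem[DS20]{DS} A. Daemi and C. Scaduto, \emph{Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, arXiv:2007.13160.
\bibitem[Don83]{Do83} S. K. Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983).
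\bibitem[Don02]{Do02} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.
\bibitem[Ech19]{Ec} M. Echeverria, \emph{A generalization of the Tristram--Levine knot signatures as a singular Furuta--Ohta invariant for tori}, preprint, 2019.
\bibitem[FS85]{FS} R. Fintushel and R. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. \textbf{122} (1985).
\bibitem[Fur90]{Fu} M. Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. \textbf{100} (1990).
\bibitem[Imo21]{Im} H. Imori, \emph{Instanton knot invariants with rational holonomy parameters and an application for torus knot groups}, arXiv:2108.13998.
\bibitem[IPT26]{IPT} H. Imori, J. Park and M. Taniguchi, \emph{Unknotting number, ribbon concordance, and singular instantons}, arXiv:2607.12768.
\bibitem[KK90]{KK} P. Kirk and E. Klassen, \emph{Chern--Simons invariants of 3-manifolds and representation spaces of knot groups}, Math. Ann. \textbf{287} (1990).
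\bibitem[Koh93]{Ko} P. Kohn, \emph{Unlinking two component links}, Osaka J. Math. \textbf{30} (1993).
\bibitem[KY79]{KY} S. Kojima and M. Yamasaki, \emph{Some new invariants of links}, Invent. Math. \textbf{54} (1979).
\bibitem[KMS92]{KMS} M. Kouno, K. Motegi and T. Shibuya, \emph{Twisting and knot types}, J. Math. Soc. Japan \textbf{44} (1992).
\bibitem[KM93]{KM93} P. B. Kronheimer and T. S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993).
\bibitem[KM11]{KM11} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011).
\bibitem[Liv16]{Li} C. Livingston, \emph{Splitting numbers of links and the four-genus}, arXiv:1609.04353.
\bibitem[\L oj65]{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.
\bibitem[Mat92]{Ma} Y. Mathieu, \emph{Unknotting, knotting by twists on disks and property (P) for knots in $S^3$}, Knots 90, de Gruyter, 1992.
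\bibitem[Vir73]{Vi} O. Ya. Viro, \emph{Branched coverings of manifolds with boundary, and invariants of links, I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973).
\bibitem[Vit92]{Vit} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992).
\end{thebibliography}
\end{document}
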